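\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Con}{\mathsf{Con}}
\newcommand{\SIC}{\mathsf{S^2IC}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\ua}{\underline a}
\newcommand{\ub}{\underline b}
\newcommand{\up}{\underline p}
\newcommand{\ux}{\underline x}
\newcommand{\uy}{\underline y}
\newcommand{\uphi}{\underline\varphi}
\newcommand{\ct}{\mathrel{\delta}}
\newcommand{\amp}{\ \&\ }
\newcommand{\gen}[1]{\langle #1\rangle}

\title{The Model Completion of Contact Algebras: a short proof via matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}

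\begin{document}

\begin{abstract}
We give a short proof of the theorem of Bezhanishvili, Carai, Ghilardi and Landi that three splitting axioms axiomatize the model completion of the theory of contact algebras. The axioms allow every finite partition to be refined to one whose contact graph is a perfect matching, and quantifier elimination follows by counting edges. The existence of the model completion comes out of the same argument. We also recover the finite basis of admissible $\Pi_2$-rules for the calculus $\SIC$.
\end{abstract}

\maketitle

\section{Introduction}

Contact algebras describe space in terms of regions and a relation of touching between them. They provide the semantics of the symmetric strict implication calculus $\SIC$ of \cite{BBSV}, whose study leads to the non-standard inference rules known as $\Pi_2$-rules. Bezhanishvili, Ghilardi and Landi \cite{BGL} related the admissibility of these rules to the model completion $\Con^\star$ of the theory of contact algebras, for which they gave infinitely many axioms. Bezhanishvili, Carai, Ghilardi and Landi then showed that three splitting axioms suffice \cite[Theorem 7.1]{BCGL}, and deduced a finite basis of admissible rules. The purpose of this paper is to give a simpler proof of their axiomatization theorem.

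The proof in \cite{BCGL}, the only one we are aware of, first adapts a topological duality to embeddings of contact algebras. It then establishes amalgamation and invokes a general theorem to conclude that $\Con^\star$ exists. Existential closedness is reduced to an extension property for finite algebras, and further to minimal extensions, which are classified on the dual side. Finally, the axioms are shown to hold exactly when every kind of minimal extension can be realized.

None of these steps is needed below. To extend an isomorphism between finite subalgebras to one more element, we enlarge \emph{both} subalgebras until each atom touches exactly one other atom. Over the original subalgebra, such an enlargement is determined by the number of its edges above each pair of old atoms. Any edge can be split into two, so the numbers on the two sides can be made equal. This gives quantifier elimination. An explicit chain of algebras of the same shape shows that every finite contact algebra embeds into a model of the axioms. The only theorem of model theory that we use is compactness.

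Several ingredients have antecedents. The fact that every finite graph is covered by a disjoint union of edges is \cite[Lemma 6.5]{BCGL}, where it is used for a complexity bound; see also \cite[Section 2.1]{GGK}. The proof of \cite[Lemma 7.8]{BCGL} already iterates the first axiom to split an element according to its neighbours, and uses the second to share a neighbour between two pieces. We borrow both moves. D\"untsch and Li proved amalgamation for contact algebras and studied the countable homogeneous one \cite{DL12,DL13}. On the dual side, Camerlo \cite{Cam} showed that the projective Fra\"iss\'e limit of finite graphs consists of isolated vertices and disjoint edges; it is constructed concretely in \cite{GGK} and studied further in \cite{KKT}. Working with a cofinal family of finite structures is a familiar device of Fra\"iss\'e theory. What we add is the comparison of two matchings by their edge counts, which takes the place of the analysis of minimal extensions.

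The whole proof is contained in Sections~\ref{sec:prelim} and~\ref{sec:ax}. Section~\ref{sec:rules} derives the consequences for admissible rules.

\section{Preliminaries}\label{sec:prelim}

A \emph{contact algebra} is a Boolean algebra with $0\ne1$, together with a binary relation $\prec$ such that the relation
\[
a\ct b \quad:\Longleftrightarrow\quad a\not\prec\neg b \qquad\text{(read: $a$ \emph{touches} $b$)}
\]
has the following properties:
\begin{itemize}
\item[(C1)] $\delta$ is symmetric, and $0$ touches nothing;
\item[(C2)] $a\ct(b\vee c)$ iff $a\ct b$ or $a\ct c$;
\item[(C3)] $a\wedge b\ne0$ implies $a\ct b$.
\end{itemize}
These are the axioms for $\prec$ of \cite[Section 6]{BCGL}, rewritten in terms of $\delta$. They form a universal theory $\Con$ in the language $\{0,1,\wedge,\vee,\neg,\prec\}$. By (C1) and (C2), $\delta$ is monotone in both arguments. Hence $a\prec b$ says that $a$ touches no element disjoint from $b$. Embeddings preserve and reflect $\prec$, or equivalently $\delta$. The subalgebra generated by $S$ is written $\gen S$; it is finite when $S$ is finite.

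A \emph{partition} of an element $a$ is a finite set of pairwise disjoint nonzero elements with join $a$. A partition of an algebra is a partition of $1$, and $Q$ \emph{refines} $P$ if each member of $Q$ lies below a member of $P$. By (C1) and (C2), two finite joins touch iff a term of one touches a term of the other. Consequently, a bijection $Q\to Q'$ between partitions of two contact algebras that preserves and reflects $\delta$ extends to an isomorphism $\gen Q\to\gen{Q'}$.

A theory $T\supseteq\Con$ is a \emph{model completion} of $\Con$ if, for every contact algebra $\cA$, the union of $T$ with the diagram of $\cA$ is consistent and complete. Consistency means that $\cA$ embeds into a model of $T$, and completeness is automatic when $T$ eliminates quantifiers. A contact algebra $\cA$ is \emph{existentially closed} if every existential sentence with parameters in $\cA$ that holds in a contact algebra extending $\cA$ holds in $\cA$.

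\section{Finite Axiomatization of $\Con^\star$}\label{sec:ax}

We abbreviate $a_1\vee a_2=a\amp a_1\wedge a_2=0$ to $a=a_1\sqcup a_2$. Let $T$ consist of $\Con$ and the universal closures of the following formulas:
\begin{align*}
&a\ne0\amp (b_1\vee b_2)\wedge a=0\amp a\prec a\vee b_1\vee b_2\ \Rightarrow \tag{s1}\\
&\qquad\exists a_1,a_2\,(a=a_1\sqcup a_2\amp a_1\ne0\amp a_2\ne0\amp a_1\prec a_1\vee b_1\amp a_2\prec a_2\vee b_2),\\[1mm]
&a\wedge b=0\amp a\not\prec\neg b\ \Rightarrow\ \exists a_1,a_2\,(a=a_1\sqcup a_2\amp a_1\not\prec\neg b\amp a_2\not\prec\neg b\amp a_1\prec\neg a_2),\tag{s2}\\[1mm]
&a\ne0\ \Rightarrow\ \exists a_1,a_2\,(a=a_1\sqcup a_2\amp a_1\prec a\amp a_1\not\prec a_1).\tag{s3}
\end{align*}

\begin{theorem}[{\cite[Theorem 7.1]{BCGL}}]\label{thm:main}
The theory $\Con$ has a model completion, and it is axiomatized by $T$. The models of $T$ are exactly the existentially closed contact algebras.
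\end{theorem}

We shall show that $T$ eliminates quantifiers and that every contact algebra embeds into a model of $T$. Both arguments rest on the following notion.

\begin{definition}
A partition $Q$ of a contact algebra is a \emph{matching} if each member of $Q$ touches exactly one other member. The resulting two-element subsets of $Q$ are its \emph{edges}. For a partition $P$ of the algebra, put
\[
E(P)=\{\{p,q\}\mid p,q\in P,\ p\ct q\}.
\]
This set includes all the singletons $\{p\}$. An edge $\{u,v\}$ with $u\le p$ and $v\le q$ is said to \emph{lie over} $\{p,q\}$. A \emph{matching over $P$} is a matching that refines $P$ and has at least one edge over each member of $E(P)$.
\end{definition}

Each edge of a matching over $P$ lies over exactly one member of $E(P)$. If $P'$ refines $P$, then a matching over $P'$ is also a matching over $P$, because $p\ct q$ implies $p'\ct q'$ for some $p'\le p$ and $q'\le q$ in $P'$.

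\begin{lemma}[Refinement]\label{lem:refine}
In a model of $T$ there is a matching over every partition $P$.
\end{lemma}

\begin{proof}
Axiom (s1) extends to any number $n\ge1$ of pieces: if $a\ne0$ is disjoint from $b_1,\dots,b_n$ and $a\prec a\vee b_1\vee\dots\vee b_n$, then $a$ has a partition into $n$ pieces with $a_i\prec a_i\vee b_i$. This is trivial for $n=1$. For $n>1$, apply (s1) to $a$, $b_1$ and $b_2\vee\dots\vee b_n$, and use induction on the second piece.

Each $p\in P$ satisfies $p\prec\bigvee\{q\in P\mid p\ct q\}$. Taking for the $b_i$ the elements $q\wedge\neg p$, we partition $p$ into pieces $p_q$, one for each $q\in P$ touching $p$, such that
\[
p_p\prec p_p,\qquad p_q\prec p_q\vee q\quad(q\ne p).
\]
Do this for all $p\in P$. The piece $p_p$ touches no other piece. For $q\ne p$, any other piece touched by $p_q$ lies below $q$, and the only piece of $q$ that can touch $p$ is $q_p$. So $p_q$ touches no other piece except possibly $q_p$. These two do touch: since $p\ct q$, some piece of $p$ touches some piece of $q$, and there is no other candidate pair.

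It remains to apply (s3) to each $p_p$. We get $p_p=a_1\sqcup a_2$, where $a_1$ touches $\neg a_1=a_2\vee\neg p_p$ but not $\neg p_p$. Thus $a_1\ct a_2$, and in particular both are nonzero. Replacing each $p_p$ by its two parts yields a matching over $P$.
\end{proof}

\begin{lemma}[Doubling]\label{lem:double}
In a model of $T$, any edge $\{u,v\}$ of a matching can be replaced by two edges $\{u_1,v_1\}$ and $\{u_2,v_2\}$, with $u=u_1\sqcup u_2$ and $v=v_1\sqcup v_2$, so that the result is again a matching.
\end{lemma}

\begin{proof}
By (s2), $u=u_1\sqcup u_2$, where $u_1$ and $u_2$ touch $v$ but not each other. Since $v\prec v\vee u_1\vee u_2$, axiom (s1) gives $v=v_1\sqcup v_2$ with $v_i\prec v_i\vee u_i$. Thus $v_i$ touches neither $v_j$ nor $u_j$ for $j\ne i$. As $u_i$ touches $v$, it must touch $v_i$. None of the four pieces touches $\neg(u\vee v)$, because $u$ and $v$ do not.
\end{proof}

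\begin{proposition}\label{prop:extend}
Let $f\colon\cA\to\cB$ be an isomorphism between finite subalgebras of models $\cM$ and $\cN$ of $T$, and let $c\in\cM$. Then $f$ extends to an isomorphism between finite subalgebras of $\cM$ and $\cN$ whose domain contains $c$.
\end{proposition}

\begin{proof}
Let $P$ be the set of atoms of $\cA$. By Lemma~\ref{lem:refine}, choose a matching $Q$ in $\cM$ over the atoms of $\gen{\cA\cup\{c\}}$, hence over $P$, and a matching $Q'$ in $\cN$ over $f[P]$. For each $e\in E(P)$, compare the number of edges of $Q$ over $e$ with the number of edges of $Q'$ over $f[e]$. Both are positive, so Lemma~\ref{lem:double} lets us raise either of them by one without changing any other count. We may therefore assume that they agree for every $e$.

Pairing off the edges gives a bijection $g\colon Q\to Q'$ that carries edges to edges and, for each $p\in P$, carries the members below $p$ onto the members below $f(p)$. Two members of a matching touch iff they are equal or form an edge, so $g$ extends to an isomorphism $\gen Q\to\gen{Q'}$. It sends each $p\in P$ to $f(p)$, and $c\in\gen Q$.
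\end{proof}

We next construct enough models of $T$.

\begin{lemma}[Embedding]\label{lem:embed}
Every contact algebra $\cA$ embeds into a model of $T$.
\end{lemma}

\begin{proof}
A finite part of the diagram of $\cA$ involves only a finite subalgebra. By compactness we may thus assume that $\cA$ is finite, with set of atoms $P$.

For each $\{p,q\}\in E(P)$ take two edges, of colours $1$ and $2$, each with its two ends labelled $p$ and $q$. All these edges are to be pairwise disjoint. Let $\cA^+$ be the power set of the set of their ends, where two sets touch iff some edge meets both. This is a contact algebra, in which $U\prec V$ iff every edge meeting $U$ is contained in $V$. Send $a\in\cA$ to the set of points whose label is below $a$. This is an injective Boolean homomorphism. The images of $a$ and $b$ touch iff $p\ct q$ for some atoms $p\le a$ and $q\le b$, that is, iff $a\ct b$. So we regard $\cA$ as a subalgebra of $\cA^+$. Note that every nonzero $a\in\cA$ contains an edge of each colour.

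Whenever elements of $\cA$ satisfy the hypothesis of one of the three axioms, there are witnesses in $\cA^+$:
\begin{itemize}
\item[(s1)] Let $x\in a$ and let $x'$ be the other end of its edge, so that $x'\in a\cup b_1\cup b_2$. If $x'\in a$, put $x$ in $a_i$, where $i$ is the colour of the edge. Otherwise put $x$ in $a_i$ for the least $i$ with $x'\in b_i$. Then $a_i$ is nonempty, and every edge meeting it lies in $a_i\cup b_i$.
\item[(s2)] Let $a_i$ consist of the points of $a$ on edges of colour $i$. No edge meets both $a_1$ and $a_2$, and $a$ is joined to $b$ by an edge of each colour.
\item[(s3)] Let $a_1$ consist of one end of an edge contained in $a$, and let $a_2=a\setminus a_1$.
\end{itemize}
Hence the union of the chain $\cA\subseteq\cA^+\subseteq\cA^{++}\subseteq\cdots$ is a model of $T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\varphi(\ux,y)$ be quantifier-free. If tuples $\ua$ and $\ub$ in models of $T$ have the same quantifier-free type, then $\ua\mapsto\ub$ defines an isomorphism $\gen{\ua}\to\gen{\ub}$. By Proposition~\ref{prop:extend}, $\exists y\,\varphi$ holds of $\ub$ whenever it holds of $\ua$. There are finitely many Boolean terms in $\ux$ up to equivalence, hence finitely many quantifier-free types, each defined by a single quantifier-free formula. So $\exists y\,\varphi$ is equivalent in $T$ to a disjunction of some of these formulas. Thus $T$ eliminates quantifiers, and by Lemma~\ref{lem:embed} it is a model completion of $\Con$.

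The last assertion follows in the usual way. An existentially closed algebra embeds into a model of $T$, and so inherits the $\forall\exists$-sentences (s1)--(s3). Conversely, any contact algebra extending $\cM\models T$ embeds into some $\cN\models T$. By quantifier elimination, a sentence with parameters in $\cM$ that holds in $\cN$ holds in $\cM$, so $\cM$ is existentially closed.
\end{proof}

\section{Admissibility of $\Pi_2$-Rules}\label{sec:rules}

In this section we show that the application to inference rules also follows directly. The formulas of $\SIC$ are built with the Boolean connectives and a binary connective $\leadsto$, with $[\forall]\varphi$ standing for $\top\leadsto\varphi$. In a contact algebra, $a\leadsto b$ is $1$ if $a\prec b$ and $0$ otherwise. We use one fact about the calculus, its completeness theorem \cite{BBSV}: a formula is a theorem of $\SIC$ iff it is valid (always takes the value $1$) in all contact algebras. By Lemma~\ref{lem:embed}, this is equivalent to validity in all models of $T$.

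A quantifier-free first-order formula $\theta$ has a translation $\theta^*$ into $\SIC$ that takes the value $1$ where $\theta$ holds and $0$ elsewhere. It is obtained by replacing $t\prec u$ with $t\leadsto u$ and $t=u$ with $[\forall](t\leftrightarrow u)$.

\begin{definition}[\cite{BBSV,BCGL}]
Formulas $F(\ux,\up)$ and $G(\ux)$ determine a \emph{$\Pi_2$-rule} $\rho$ and a first-order sentence $\Pi(\rho)$:
\[
(\rho)\quad\frac{F(\uphi,\up)\to\chi}{G(\uphi)\to\chi}\,,
\qquad\qquad
\Pi(\rho):=\forall\ux,z\,\bigl(G(\ux)\nleq z\Rightarrow\exists\uy\ F(\ux,\uy)\nleq z\bigr).
\]
The rule applies when the letters $\up$ occur neither in $\uphi$ nor in $\chi$. It is \emph{admissible} if the theorems of $\SIC$ are closed under it. A \emph{basis} is a minimal set $\Theta$ of admissible rules such that $\Con\cup\{\Pi(\sigma)\mid\sigma\in\Theta\}\models\Pi(\rho)$ for all admissible $\rho$.
\end{definition}

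The next statement is the case of $\SIC$ in \cite[Theorem 5.5]{BCGL}. With quantifier elimination at hand, it needs no completeness theorem for calculi with added rules.

\begin{proposition}\label{prop:adm}
A $\Pi_2$-rule $\rho$ is admissible iff $T\models\Pi(\rho)$.
\end{proposition}

\begin{proof}
Suppose that $T\models\Pi(\rho)$. If a premise of $\rho$ is valid in a model of $T$, then so is its conclusion, because the values of $\up$ can be varied while those of $\uphi$ and $\chi$ stay fixed. Hence $\rho$ is admissible.

Conversely, let $\theta(\ux,z)$ be a quantifier-free formula equivalent in $T$ to $\forall\uy\ F(\ux,\uy)\le z$. Then $F(\ux,\up)\to(\theta^*\to z)$ is valid in all models of $T$, so it is a theorem. If $\rho$ is admissible, $G(\ux)\to(\theta^*\to z)$ is a theorem too. Thus $\theta(\ux,z)$ implies $G(\ux)\le z$ in $T$, which is $\Pi(\rho)$ in contrapositive form.
\end{proof}

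Write axiom (s$i$) as $\alpha_i(\ux)\Rightarrow\exists\uy\,\beta_i(\ux,\uy)$, and let $\rho_i$ be the rule with $F=\beta_i^*$ and $G=\alpha_i^*$.

\begin{theorem}[{cf.\ \cite[Theorem 7.11]{BCGL}}]
The rules $\rho_1,\rho_2,\rho_3$ form a basis of admissible $\Pi_2$-rules for $\SIC$.
\end{theorem}

\begin{proof}
Since $\alpha_i^*$ and $\beta_i^*$ take only the values $0$ and $1$, the sentence $\Pi(\rho_i)$ is equivalent to (s$i$) in $\Con$. By Proposition~\ref{prop:adm}, only minimality remains. We show that none of the three axioms follows from the other two.

An atomless Boolean algebra with $\le$ as $\prec$ satisfies (s1) and (s2), but not (s3).

For the other two cases, view the power set of a finite graph $X$ as a contact algebra, where sets touch iff they meet or are joined by an edge. Fix $k\in\{1,2\}$. Let $X'$ be the disjoint union of $k$ copies of $X$ and, for each vertex $x$, two new edges of colours $1$ and $2$ whose ends all project to $x$. Inverse image along $X'\to X$ is an embedding. Iterate this construction and take the union of the algebras. The new edges supply witnesses for (s3), as in Lemma~\ref{lem:embed}.

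For $k=1$, start from a single edge with ends $a,b$. Every stage is a disjoint union of edges, so (s1) holds as in Lemma~\ref{lem:embed}, with the old edges coloured arbitrarily. At every stage exactly one edge joins $a$ to $b$, so (s2) fails.

For $k=2$, start from a triangle with vertices $a,b_1,b_2$. Splitting an element into its part in the first copy and the remainder gives (s2). At every stage some vertex in $a$ has neighbours in both $b_1$ and $b_2$. It can belong to neither of the pieces required by (s1), so (s1) fails.
\end{proof}

\section{Conclusions}

The proof explains what the three axioms do. Axioms (s1) and (s3) refine any partition to a matching, and (s1) and (s2) double an edge. Two matchings over the same finite algebra therefore have isomorphic refinements, which is all that quantifier elimination requires. Amalgamation, an input of the earlier proof, becomes a consequence, as it holds for every universal theory with a model completion.

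It would be interesting to know for which other locally finite classes, for instance contact relations on distributive lattices, there is a cofinal family of finite extensions that can be compared by counting components.

\end{document}
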